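\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Sharp Local Decay Estimates for One Hump Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the size of the best constant in the local decay estimate for the wave equation with Hamiltonian $-\partial_x^2+\ell^2V+W$, as $\ell\to\infty$. The potential $V$ has one hump, and $\max V-V$ is log-concave near the top. Analyticity is not assumed, and the top may be infinitely degenerate or a plateau. The answer, which also gives the size of the cutoff resolvent, is the sum of a classical passage time and a quantum reflection term. For the top $1-\exp(-|x|^{-s})$ the resolvent has size $(\ln\ell)^{1-2/s}$, so a single unstable closed geodesic can make it unbounded. On the Schwarzschild manifold the best constant is $\frac{81\sqrt3}{2}M^3\ln\ell+O(1)$, and a weight of bounded variation removes the loss if and only if it satisfies a Dini condition at the photon sphere.
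\end{abstract}

\maketitle

\section{Introduction}

A local decay estimate is equivalent to the existence of a bounded quantity that increases along the flow. Consider
\[
u_{tt}+Hu=0,\qquad H=-\partial_x^2+\ell^2V(x)+W(x),\qquad x\in\R,\tag{1.1}
\]
with conserved energy $E(u)=\|u_t\|^2+\|H^{1/2}u\|^2$. Suppose that a quadratic form $B$ of the Cauchy data satisfies
\[
0\le B\le\Lambda E,\qquad \frac{dB}{dt}\ge\int_{|x|\le r_0}\ell^2|u|^2dx .
\]
Then
\[
\int_0^T\!\!\int_{|x|\le r_0}\ell^2|u|^2\,dx\,dt\le\Lambda E(u)\quad\text{for all }T.\tag{1.2}
\]
Conversely, if (1.2) holds, the same integral over $(-\infty,t)$ is such a form.

Soffer [Sof] builds observables from the hyperbolic tangent of the dilation generator. His main theorem is (1.2) with $\Lambda=c\ln\ell$, for the Schwarzschild potential, under a condition of analytic repulsiveness. Our purpose is to find the least $\Lambda$, for a class of humps that need not be analytic or nondegenerate.

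We fix the frequency and use observables that are monotonic, or nearly constant, in $x$. Let $\psi''+p^2\psi=0$ with $p>0$, and put $\eta=p'/p^2$. Then
\begin{align*}
\big(|\psi'|^2+p^2|\psi|^2\big)'&=2pp'|\psi|^2,\\
\big(|\psi|^2+p^{-2}|\psi'|^2\big)'&=-2p'p^{-3}|\psi'|^2,\\
\big(p|\psi|^2+p^{-1}|\psi'|^2+\eta\Re\psi'\bar\psi\big)'&=\eta'\Re\psi'\bar\psi .
\end{align*}
These identities are classical. The first two underlie Sonin's theorem [Sze, \S7.31]. The third is a WKB energy, of the kind used for local decay in [MMTT] and [BCMP]. We use it where $|\eta|\lesssim1$. The remaining interval around the top acts as a leaking cavity, and log-concavity gives enough control of its walls to obtain matching upper and lower bounds.

\section{Preliminaries and results}

\subsection*{2a. Notation and assumptions}
The following is assumed throughout.

\medskip\noindent{\bf Assumption OH.}
\begin{enumerate}
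\item[(i)] $V$ is continuous, positive and integrable, and $V=V_0$ on $[-a,a]$ for some $a\ge0$. On $|x|>a$ it is $C^2$, with $xV'(x)<0$, and $V''$ is integrable near $\pm\infty$.
\item[(ii)] With $U=V_0-V$, the function $\ln U$ is concave on $(a,a+\delta)$ and on $(-a-\delta,-a)$, for some $\delta>0$.
\item[(iii)] $W$ is real, bounded and integrable. For large $|x|$ it is $C^1$, with $|W'|\le C|V'|$.
\end{enumerate}
\medskip

Condition (ii) holds at every nondegenerate $C^2$ maximum, and at every smooth maximum of finite order, hence for every analytic hump. It also allows flat tops such as $U=\exp(-|x|^{-s})$ and $U=\exp(-e^{1/|x|})$. The two sides of the hump need not be alike.

Fix $r_0>a$, and shrink $\delta$ so that $a+\delta<r_0$. Let $I=[-r_0,r_0]$, with characteristic function $\chi$. The parameter $\ell$ is large, and the constants in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $V,W,r_0$. For a bounded weight $w\ge0$ supported in $I$, put
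\[
\Lambda_w(\ell)=\sup_{u}\frac1{E(u)}\int_\R\int_\R w(x)\,\ell^2|u|^2\,dx\,dt,\qquad \Lambda(\ell)=\Lambda_\chi(\ell),
\]
where $u$ runs over the nonzero solutions of (1.1) with data in $H^1\times L^2$. By time translation, $\Lambda(\ell)$ is the best constant in (1.2).

Let $k=\ell\sqrt U$ and $g=U'/U$. On $(a,a+\delta)$ the function $g$ is nonincreasing, and $g(a+)=\infty$ because $\ln U\to-\infty$. So $k'/k^2=g/(2k)$ decreases strictly from $+\infty$ there. It is $O(1/\ell)$ on each half line $[a+\delta',\infty)$, $\delta'>0$. The left side is similar. Hence the equation
\[
|k'(y)|=k(y)^2
\]
has exactly one root $y_+>a$ and one root $y_-<-a$, and $y_\pm\to\pm a$. Define
\[
K_\pm=k(y_\pm)=\tfrac12|g(y_\pm)|,\qquad K=\min(K_+,K_-),\qquad L=y_+-y_-,
\]
\[
\tau(\ell)=KL^3+\int_{I\setminus[y_-,y_+]}\frac{dx}{k(x)} .\tag{2.1}
\]
Note that $K\to\infty$ and $L\le2r_0$.

\subsection*{2b. Sharp local decay estimates}

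\begin{thmA}
Under Assumption OH, for all large $\ell$,
\[
\Lambda(\ell)\asymp\ell\,\tau(\ell),\qquad
\sup_{\omega>0}\big\|\chi(H-\omega^2-i0)^{-1}\chi\big\|\asymp\tau(\ell).
\]
\end{thmA}

The integral in (2.1) is a classical passage time. The term $KL^3$ comes from reflection above the barrier. A wave of momentum $1/L$ crosses $[y_-,y_+]$ in Schr\"odinger time $L^2$, and about $KL$ crossings are needed before it escapes. Section 7 evaluates (2.1) in the following cases.
\[
\begin{array}{l|l}
U\text{ near the top}&\text{size of }\Lambda(\ell)\\ \hline
|x|^m,\ 0<m<2&1\\
x^2&\ln\ell\\
|x|^m,\ m>2&\ell^{(m-2)/(m+2)}\\
\exp(-|x|^{-s}),\ s>0&\ell\,(\ln\ell)^{1-2/s}\\
\exp(-(|x|-a)^{-s}),\ a,s>0&\ell\,(\ln\ell)^{1+1/s}\\
(|x|-a)^m,\ a,m>0&\ell^{1+2/(m+2)}
\end{array}
\]

At a nondegenerate top, the error can be made additive.

\begin{thmB}
Suppose also that $a=0$, $V\in C^2(\R)$ and $V''(0)<0$. Let $w\ge0$ be supported in $I$, with finite total variation $\|w\|_{BV}$ on $\R$, and put
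\[
T_\pm=\int_{\pm x\ge\ell^{-1/2}}\frac{w(x)\,dx}{\sqrt{V_0U(x)}} .
\]
Then, for large $\ell$ and with $C$ independent of $w$ and $\ell$,
\[
\tfrac12(T_++T_-)-C\|w\|_{BV}\le\Lambda_w(\ell)\le\max(T_+,T_-)+C\|w\|_{BV}.
\]
In particular, if $V$ is $C^3$ near $0$, then
\[
\Lambda(\ell)=\frac{\ln\ell}{\sqrt{2V_0|V''(0)|}}+O(1).
\]
\end{thmB}

See Section 8 for the proof and for the Schwarzschild case.

A logarithmic loss on the Schwarzschild manifold appears in [MMTT] as well as in [Sof]; for the earlier phase space approach see [B-Sof]. In [MMTT] it is also shown that a weight vanishing like $|\ln|x||^{-2}$ at the photon sphere removes the loss. Bony, Burq and Ramond [BBR] proved that trapping always costs at least a logarithm. The coefficient in Theorem B is the one suggested by the Ehrenfest time and by barrier top scattering asymptotics [Ram]. Theorem B proves that it is the best constant over all data, with bounded remainder, and it decides which weights of bounded variation are admissible.

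The powers in the table for $m=4,6,\dots$ are due to Christianson and Wunsch [Chr-W] and, for the wave equation, to Booth, Christianson, Metcalfe and Perry [BCMP]. For infinitely degenerate tops and plateaus, the best result we know is that of Christianson [Chr]. He bounds the cutoff resolvent by $C_\nu\ell^\nu$ for every $\nu>0$, under a Gevrey type hypothesis. For log-concave tops, Theorem A replaces this by the exact order, using two derivatives of $V$. It also shows that $\nu=0$ is false in general.

\subsection*{2c. Reduction to fixed frequency}
Put $Q=\ell^2V+W$. By OH we have $|W|\le CV$, so $Q\ge\ell^2V/2>0$ for large $\ell$. We study solutions of
\[
-\psi''+(Q-\omega^2)\psi=f,\qquad \omega>0,\quad f\in L^2,\quad\operatorname{supp}f\subset I.\tag{2.2}
\]
Since $Q\in L^1$, each solution has the form $\psi=\alpha_\pm e^{\mp i\omega x}+\beta_\pm e^{\pm i\omega x}+o(1)$ as $x\to\pm\infty$, and this may be differentiated once. Set
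\[
F_\pm=\lim_{x\to\pm\infty}\big(\omega|\psi|^2+\omega^{-1}|\psi'|^2\big)=2\omega\big(|\alpha_\pm|^2+|\beta_\pm|^2\big).
\]

We use the standard scattering theory of a positive integrable potential [Yaf, Ch.~5]. For $f=0$ and $\alpha\in\mathbb C^2$ there is exactly one solution $\psi_{\omega,\alpha}$ with incoming amplitudes $\alpha$. It is continuous in $\omega$, and $\alpha\mapsto\beta$ is unitary, so $F_++F_-=4\omega|\alpha|^2$. The map $\alpha(\cdot)\mapsto(2\pi)^{-1/2}\int_0^\infty\psi_{\omega,\alpha(\omega)}d\omega$ is unitary from $L^2(\R_+;\mathbb C^2)$ onto $L^2(\R)$, and it turns $H$ into multiplication by $\omega^2$. Finally, $(H-\omega^2-i0)^{-1}f$ is the solution of (2.2) with $\alpha=0$.

Let
\[
D_w(\omega)=\sup\Big\{\int w|\psi|^2\ :\ \psi\text{ solves (2.2) with }f=0,\ F_++F_-=1\Big\}.
\]
The next lemma is a form of Kato's smoothness formula [Kat].

\begin{lemma}
We have $\Lambda_w(\ell)=\sup_{\omega>0}2\ell^2\omega^{-1}D_w(\omega)$, and
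$D_\chi(\omega)\le\|\chi(H-\omega^2-i0)^{-1}\chi\|$.
\end{lemma}

\begin{proof}
Write $u=(2\pi)^{-1/2}\sum_{j=\pm1}\int_0^\infty e^{ij\omega t}\psi_{\omega,\alpha^j(\omega)}d\omega$. By density and Fatou's lemma we may take the $\alpha^j$ compactly supported in $(0,\infty)$. Then $E(u)=2\sum_j\int\omega^2|\alpha^j|^2d\omega$. Plancherel's theorem in $t$ gives
\[
\iint w|u|^2\,dx\,dt=\sum_j\iint w|\psi_{\omega,\alpha^j(\omega)}|^2\,dx\,d\omega .
\]
The first claim follows, the supremum being approached by concentrating $\alpha^j$ near one frequency. By Stone's formula, $\Im\chi(H-\omega^2-i0)^{-1}\chi=(4\omega)^{-1}XX^*$, where $X\alpha=\chi\psi_{\omega,\alpha}$. This operator has norm $D_\chi(\omega)$.
\end{proof}

\section{The propagation observable}

By OH(iii) there is $R_1\ge r_0$ such that $Q$ is $C^1$ and $xQ'\le0$ on $|x|\ge R_1$, for all large $\ell$. Put $c_0=\frac14\min_{|x|\le R_1}V$, and choose $R>R_1$ with $V\le c_0/2$ on $|x|\ge R$. In Sections 3 and 4 we assume
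\[
\omega^2\ge c_0\ell^2 .
\]
With $\e=\omega^2-\ell^2V_0$ and $q=\e+k^2$, equation (2.2) becomes
\[
\psi''+q\psi=W\psi-f.\tag{3.1}
\]
We have $q\ge c_0\ell^2/2$ on $|x|\ge R$. Where $q>0$ we write $p=\sqrt q$.

The statements of this section are for $x\ge0$. Their mirror images hold for $x\le0$, with subscript $-$. Put
\[
\tau_+=\int_{y_+}^{r_0}\frac{dx}k,\qquad\sigma_+=\sup_{[y_+,R]}\frac1{k'},\qquad
\eta_0=\frac{k'}{k^2},\qquad\eta=\frac{p'}{p^2}=\eta_0\frac{k^3}{p^3}.
\]

\begin{lemma}
We have
\[
k(x)\le K_+e^{-K_+(y_+-x)}\quad(0\le x\le y_+),\tag{3.2}
\]
\[
K_+^{-2}\le\sigma_+\lesssim\tau_+,\qquad \ell^{-1}\lesssim\tau_+\lesssim K_+^{-1}.\tag{3.3}
\]
\end{lemma}

\begin{proof}
On $(a,y_+)$ we have $k'/k\ge K_+$, which gives (3.2). The bounds $\ell^{-1}\lesssim\tau_+\le r_0/K_+$ are immediate, and $k'(y_+)=K_+^2$.

Since $g(a+)=\infty$, there is $\delta_1>0$ such that $x+2/g(x)<a+\delta$ for $a<x\le a+\delta_1$. For such $x\ge y_+$, concavity of $\ln k$ gives $k\le ek(x)$ on $[x,x+2/g(x)]$. Hence $\tau_+\ge2/(ek(x)g(x))=1/(ek'(x))$. On $[a+\delta_1,R]$ we have $1/k'\lesssim1/\ell\lesssim\tau_+$.
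\end{proof}

For $\e\le0$ let $t_+=\max\{x\ge0:q(x)\le0\}\in[a,R)$ be the turning point.

\begin{lemma}
(a) Let $\e\le0$. There is a unique $z_+>t_+$ with $\eta(z_+)=1$. It lies in $[y_+,R)$, and $\eta<1$ to its right. With $\kappa_+=p(z_+)$,
\[
p(x)\le\kappa_+e^{-\kappa_+(z_+-x)}\quad(t_+<x\le z_+).\tag{3.4}
\]
Moreover $\int_x^\infty|\eta'|\le\eta(x)+C/\ell$ for $x>t_+$.

(b) If $\e>0$, then $\eta\le\eta_0$ and $\int_x^\infty|\eta'|\le2\eta_0(x)+C/\ell$ for $x>a$.
\end{lemma}

\begin{proof}
(a) The function $h=p'/p=k^2g/(2q)$ satisfies
\[
h'/h=g'/g+g\,(1-k^2/q),
\]
and $q\le k^2$. So $h'\le0$ for $x<a+\delta$. On $[a+\delta,R]$ we have $g\asymp1$, $|g'|\lesssim1$ and $k\asymp\ell$. So $h'\le0$ also holds there wherever $q\le c_1\ell^2$, for a small fixed $c_1\le c_0/2$.

The set $\{x\ge a+\delta:q\ge c_1\ell^2\}$ is a half line $[x_1,\infty)$ with $t_+<x_1\le R$. On it,
\[
\eta\lesssim\ell^{-1},\qquad|\eta'|\lesssim\ell^{-1}(|V''|+|V'|^2),
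\]
so $\int_{x_1}^\infty|\eta'|\lesssim1/\ell$. On $(t_+,x_1)$ the function $h$ is nonincreasing, so $\eta=h/p$ is strictly decreasing. It is unbounded near $t_+$, because $\eta=-(1/p)'$. This gives $z_+$ and the bound on the variation. Since $\eta\ge\eta_0$, we have $z_+\ge y_+$. Finally $h\ge h(z_+)=\kappa_+$ on $(t_+,z_+)$, which gives (3.4).

(b) Now $k^3/p^3$ is increasing with values in $[0,1]$. Apply (a) with $\e=0$ to $\eta_0$, and use the product rule.
\end{proof}

Let $A\ge1+2r_0\|W\|_\infty^{1/2}$ be a constant, to be fixed in Section 4. Define
\[
\mu_*=\min(K/2,\,A/L),\qquad
b_\pm=\begin{cases}y_\pm,&\e\ge-\mu_*^2,\\ z_\pm,&\e<-\mu_*^2.\end{cases}
\]
If $-\mu_*^2\le\e<0$, then $k^2/p^2\le4/3$ on $[y_+,\infty)$. So in all cases
\[
0<\eta\le(4/3)^{3/2}<8/5\quad\text{on }[b_+,\infty).
\]
On this half line we use the observable
\[
F=p|\psi|^2+p^{-1}|\psi'|^2+\eta P,\qquad P=\Re\psi'\bar\psi .
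\]
Since $2|P|\le p|\psi|^2+p^{-1}|\psi'|^2$, we have $F\asymp p|\psi|^2+p^{-1}|\psi'|^2$. Also $F\to F_+$ at infinity.

\begin{proposition}
The following hold with constants independent of $A$. First,
\[
\int_{b_+}^R\max\Big(\frac1p-\frac1k,\,0\Big)dx\le\sigma_+\ln2,\qquad\int_{b_+}^R\frac{dx}p\lesssim\tau_+ .\tag{3.5}
\]
Next, every solution of (3.1) satisfies
\[
p|\psi|^2+p^{-1}|\psi'|^2\lesssim F_++\tau_+\|f\|^2\quad\text{on }[b_+,\infty).\tag{3.6}
\]
Finally, if $f=0$, then $F\asymp F_+$ on $[b_+,\infty)$, and for $w\ge0$ supported in $I$,
\[
\Big|\int_{b_+}^\infty w|\psi|^2-\frac{F_+}2\int_{b_+}^\infty\frac wp\Big|
\lesssim\|w\|_{BV}F_+\big(p(b_+)^{-2}+K_+^{-2}+\tau_+^2\big).\tag{3.7}
\]
\end{proposition}

\begin{proof}
The first integral in (3.5) vanishes if $\e\ge0$. If $\e=-\mu^2<0$, take $k$ as the variable. The integral is then at most
\[
\sigma_+\int_\mu^\infty\big((k^2-\mu^2)^{-1/2}-k^{-1}\big)dk=\sigma_+\ln2 .
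\]
The second bound in (3.5) follows from this, from $b_+\ge y_+$, and from (3.3).

By (3.1),
\[
P'=|\psi'|^2-q|\psi|^2+W|\psi|^2-\Re f\bar\psi,\tag{3.8}
\]
\[
F'=\eta'P+\Re\big[(W\psi-f)(2p^{-1}\bar\psi'+\eta\bar\psi)\big].
\]
Thus $|F'|\lesssim(|\eta'|+|W|/p)F+|f|p^{-1/2}F^{1/2}$. Lemma 3.2 bounds $\int|\eta'|$. By (3.5) and $W\in L^1$,
\[
\int_{b_+}^\infty\frac{|W|}p\lesssim\tau_+\lesssim1,\qquad\int_{b_+}^\infty|f|p^{-1/2}\lesssim\tau_+^{1/2}\|f\| .
\]
Gronwall's inequality gives (3.6). For $f=0$ it gives $F\asymp F_+$, and then
\[
|F(x)-F_+|\lesssim F_+\big(\eta(x)+\eta_0(x)+\tau_+\big).\tag{3.9}
\]

For $f=0$, (3.8) can be rewritten as
\[
2|\psi|^2=\frac Fp-\frac{P'}{p^2}-\frac{\eta P}p+\frac{W|\psi|^2}{p^2}.
\]
Multiply by $w$, integrate over $[b_+,\infty)$, and use $|P|+p|\psi|^2\lesssim F_+$. Since $p$ increases, integration by parts bounds the second term by $C\|w\|_{BV}F_+p(b_+)^{-2}$. The third term has the same bound, because $\int\eta/p=\int p'/p^3\le\frac12p(b_+)^{-2}$. So does the fourth, by (3.5).

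In the first term replace $F$ by $F_+$, using (3.9). The only new integral is $\int\eta_0/p$. It is at most $\int\eta/p$ if $\e\le0$, and at most $\int\eta_0/k\le\frac12K_+^{-2}$ if $\e>0$. This proves (3.7).
\end{proof}

\section{The top of the hump}

Let $Z=[b_-,b_+]$, and put
\[
\tau_0=\tau_++\tau_-,\quad\sigma=\sigma_++\sigma_-,\quad\theta=KL^3+\sigma,\quad\Phi=F_++F_-+\tau_0\|f\|^2 .
\]
Considering $KL\ge1$ and $KL<1$ separately gives $L^2\le KL^3+K^{-2}$. So by (3.3),
\[
L^2+K^{-2}\lesssim\theta\lesssim\tau=KL^3+\tau_0.\tag{4.1}
\]

\begin{proposition}
If $A$ is a large enough constant, then for large $\ell$ we have $p(b_\pm)^{-2}\lesssim\theta$, and every solution of (3.1) satisfies
\[
\int_Z|\psi|^2\lesssim\theta\,\Phi+\theta^2\|f\|^2 .
\]
\end{proposition}

\begin{proof}
By reflection we may assume $K=K_+$. If $\e\ge-\mu_*^2$, then $Z=[y_-,y_+]$ and $p(b_\pm)^2\ge\frac34K^2$. This proves the first claim in Cases 1 and 2 below.

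\medskip\noindent{\it Case 1: $\e\ge L^{-2}$.}
Let $G=|\psi'|^2+q|\psi|^2$ and $S=G/q$. Then
\[
G'=q'|\psi|^2+Y,\qquad S'=-q'q^{-2}|\psi'|^2+Y/q,
\]
where $Y=2\Re[(W\psi-f)\bar\psi']$. Since $q\ge L^{-2}$, we have $|Y|\le CLG+2|f|G^{1/2}$. Also $xq'\ge0$.

Apply Gronwall's inequality to $G$, going from $y_+$ to $0$. With (3.6) this gives
\[
G(0)\lesssim G(y_+)+L\|f\|^2\lesssim(K+\sqrt\e)\Phi+L\|f\|^2 .
\]
Now apply it to $S$, going from $0$ in both directions. On $Z$ we get $|\psi|^2\le S\lesssim\e^{-1}(G(0)+L\|f\|^2)$. Hence
\[
\int_Z|\psi|^2\lesssim(KL^3+L^2)\Phi+L^4\|f\|^2,
\]
and (4.1) finishes this case.

\medskip\noindent{\it Case 2: $-\mu_*^2\le\e<L^{-2}$.}
Here $|\e|\le A^2L^{-2}$ and $K/2\le p(y_+)\le K+L^{-1}$. Put
\[
\rho(x)=K^{-1}+y_+-x,\qquad B=\big((K+L^{-1})\Phi\big)^{1/2}+L^{1/2}\|f\| .
\]
We start from Taylor's formula
\[
\psi(x)=\psi(y_+)-(y_+-x)\psi'(y_+)+\int_x^{y_+}(t-x)\psi''(t)\,dt .
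\]
For $y_-\le x\le t\le y_+$ we have
\[
(t-x)\rho(t)/\rho(x)\le n(t):=\min(\rho(t),\,t-y_-).
\]
Therefore (3.1) and (3.6) give
\[
\frac{|\psi(x)|}{\rho(x)}\le CB+\int_x^{y_+}n\,\big(k^2+|\e|+|W|\big)\frac{|\psi|}\rho\,dt .
\]
By (3.2) and its mirror image,
\[
\int_Znk^2\le\int_0^\infty(K^{-1}+s)K^2e^{-2Ks}ds+\int_0^\infty sK_-^2e^{-2K_-s}ds=1 .
\]
Also $\int_Zn(|\e|+|W|)\le A^2+C$. Gronwall's inequality gives $|\psi|\le C_AB\rho$ on $Z$. Hence
\[
\int_Z|\psi|^2\le C_A'\Big(\frac{(1+KL)^3}{K^2}\,\Phi+L^2(L+K^{-1})^2\|f\|^2\Big),
\]
which suffices by (4.1).

\medskip\noindent{\it Case 3: $\e=-\mu^2$ with $\mu>\mu_*$.}
The constants in this case do not depend on $A$. Define $d>0$ by $d^2=2\mu^{-2}+\sigma$. Then
\[
d^2\le8K^{-2}+2L^2A^{-2}+\sigma\lesssim\theta .\tag{4.2}
\]
By (3.3), $d$ is as small as we wish when $A$ and $\ell$ are large.

Consider the interval $J_+=\{x\in[0,R]:|q|<d^{-2}\}$. On it $k^2>\mu^2-d^{-2}\ge d^{-2}$. We also have $k'\ge d^{-2}$ on $J_+$: for $x\le y_+$ because $k'\ge k^2$, and for $x\ge y_+$ because $k'\ge1/\sigma$. So $q'\ge2d^{-3}$ on $J_+$, and $|J_+|\le d$.

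If $\kappa_+<1/d$, then $z_+\in J_+$ and $2\kappa_+^3=q'(z_+)\ge2d^{-3}$, a contradiction. The same argument applies on the left. Thus $p(b_\pm)=\kappa_\pm\ge1/d$, which proves the first claim.

Let $N=\int_Z|\psi|^2$ and $\mathcal E=\int_Z(|\psi'|^2+|q||\psi|^2)$. Integrate (3.8) over $Z$, and use (3.6) at the end points:
\[
\int_Z\big(|\psi'|^2-q|\psi|^2\big)\lesssim\Phi+N+\|f\|N^{1/2}.
\]
On $(t_+,z_+)$ we have $|\psi(x)|^2\le2|\psi(z_+)|^2+2(z_+-x)\int_{t_+}^{z_+}|\psi'|^2$. So (3.4) gives
\[
\int_{t_+}^{z_+}q|\psi|^2\le\kappa_+|\psi(z_+)|^2+\frac12\int_{t_+}^{z_+}|\psi'|^2,
\]
and $\kappa_+|\psi(z_+)|^2\lesssim\Phi$. The same holds on $(z_-,t_-)$, while $q\le0$ on $[t_-,t_+]$. Hence
\[
\mathcal E\lesssim\Phi+N+\|f\|N^{1/2}.\tag{4.3}
\]

Next we prove the uncertainty inequality
\[
N\lesssim d^2(\Phi+\mathcal E).\tag{4.4}
\]
The part of $Z$ outside $J_+\cup J_-$ contributes at most $d^2\mathcal E$ to $N$. Let $j=\sup J_+$. If $z_+\le j+d$, take $x_0=z_+$; then $|\psi(x_0)|^2\lesssim\Phi/\kappa_+\le d\Phi$. Otherwise $[j,j+d]\subset Z$ and $q\ge d^{-2}$ there, so this interval contains a point $x_0$ with $|\psi(x_0)|^2\le d\mathcal E$. In both cases $J_+\cap Z$ lies within $2d$ of $x_0$. So $|\psi|^2\lesssim d(\Phi+\mathcal E)$ on $J_+\cap Z$, a set of length at most $d$. The set $J_-$ is treated in the same way, and (4.4) follows.

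By (4.3) and (4.4), $N\le Cd^2(\Phi+N+\|f\|N^{1/2})$. Fix $A$ so large that $Cd^2\le\frac12$ for large $\ell$. Then $N\lesssim d^2\Phi+d^4\|f\|^2$, and (4.2) completes the proof.
\end{proof}

\section{Low frequencies}

Near the threshold, positivity of $Q$ and its monotonicity at infinity are enough.

\begin{proposition}
If $0<\omega^2\le c_0\ell^2$, every solution of (2.2) satisfies
\[
\int_I|\psi|^2\lesssim\ell^{-2}\big(\omega(F_++F_-)+\|f\|^2\big).
\]
\end{proposition}

\begin{proof}
On $[-R_1,R_1]$ we have $Q-\omega^2\ge c_0\ell^2$. So there are points $s_-<-R_1$ and $s_+>R_1$ with $Q(s_\pm)=\omega^2$ and $Q\ge\omega^2$ between them. On $[s_+,\infty)$ the function $|\psi'|^2+(\omega^2-Q)|\psi|^2$ has derivative $-Q'|\psi|^2\ge0$, and it tends to $\omega F_+$. With the same argument on the left, we get $|\psi'(s_\pm)|^2\le\omega F_\pm$.

The function $v=(|\psi|^2+\nu^2)^{1/2}$ satisfies $|v'|\le|\psi'|$ and $v''\ge(Q-\omega^2)|\psi|^2/v-|f|$. Integrating and letting $\nu\to0$, we obtain
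\[
\int_{s_-}^{s_+}(Q-\omega^2)|\psi|\le B:=\sqrt{\omega F_+}+\sqrt{\omega F_-}+\|f\|_{L^1}.
\]
Hence $\int_I|\psi|\lesssim B\ell^{-2}$, and by (2.2), $|\psi'|\le2B$ on $I$. Averaging over subintervals of $I$ of length $1/\ell$ gives $\sup_I|\psi|\lesssim B/\ell$.
\end{proof}

\section{Local decay and resolvent estimates}

We now prove Theorem A.

\subsection*{Upper bounds}
For every $\omega>0$ and every solution of (2.2),
\[
\int_I|\psi|^2\lesssim\tau\,(F_++F_-)+\tau^2\|f\|^2.\tag{6.1}
\]
For $\omega^2\ge c_0\ell^2$ this follows from Proposition 4.1 on $Z$, and from (3.5) and (3.6) on $I\setminus Z$. For smaller $\omega$ it follows from Proposition 5.1, since $\tau\gtrsim1/\ell$.

Take $f=0$. Then $2\ell^2\omega^{-1}D_\chi(\omega)$ is $O(\ell\tau)$ for $\omega^2\ge c_0\ell^2$ by (6.1), and $O(1)$ for smaller $\omega$ by Proposition 5.1. Lemma 2.1 gives $\Lambda\lesssim\ell\tau$.

Take next $\psi=(H-\omega^2-i0)^{-1}f$, so that $\alpha=0$. Integrating $(\Im\psi'\bar\psi)'=-\Im f\bar\psi$ over $\R$ gives $F_++F_-\le2\|f\|\|\chi\psi\|$. Then (6.1) yields $\|\chi\psi\|\lesssim\tau\|f\|$.

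\subsection*{Lower bounds}
By Lemma 2.1, both lower bounds follow from the next statement.

\begin{proposition}
For each large $\ell$ there is $\omega\asymp\ell$ with $D_\chi(\omega)\gtrsim\tau$.
\end{proposition}

\begin{proof}
First let $\e=0$ and $f=0$. By (3.7),
\[
\int_I|\psi|^2\ge F_+\big(\tfrac12\tau_+-C\tau_+^2-CK_+^{-2}\big).
\]
On $[y_+,y_++K_+^{-1}]\subset(a,a+\delta)$ we have $k\le eK_+$. So $v(s)=\psi(y_++s/K_+)$ satisfies $|v''|\lesssim|v|$ on $[0,1]$, and therefore $|v(0)|^2+|v'(0)|^2\lesssim\int_0^1|v|^2$. Since $F(y_+)\asymp F_+$, this gives
\[
K_+^{-2}F_+\lesssim\int_I|\psi|^2 .
\]
As $\tau_+\to0$, the two inequalities imply $\tau_+F_+\lesssim\int_I|\psi|^2$. A solution with $\alpha_-=0$ has $F_+\ge\frac12(F_++F_-)$. Using also the mirror argument, we get $D_\chi(\ell\sqrt{V_0})\gtrsim\tau_0$. If $KL\le1$ we are done, because then $KL^3\le K^{-2}\lesssim\tau_0$.

Suppose $KL>1$. Let $\e$ be the lowest Dirichlet eigenvalue of $-\partial_x^2-k^2+W$ on $[y_-,y_+]$, with real eigenfunction $\psi$. Let $\zeta(x)$ be the distance from $x$ to $\{y_-,y_+\}$. By (3.2),
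\[
\int_{y_-}^{y_+}\zeta k^2\le\tfrac14+\tfrac14=\tfrac12 .\tag{6.2}
\]
For $v\in H_0^1(y_-,y_+)$ we have $|v|^2\le\zeta\|v'\|^2$, so $\int k^2|v|^2\le\frac12\|v'\|^2$. It follows that
\[
-\|W\|_\infty\le\e\le\pi^2L^{-2}+\|W\|_\infty .
\]
Since $L^{-1}<K\lesssim\ell$, the frequency $\omega=(\ell^2V_0+\e)^{1/2}$ satisfies $c_0\ell^2\le\omega^2\lesssim\ell^2$. By the lower bound imposed on $A$, we have $\e\ge-\mu_*^2$ for large $\ell$. Thus $b_\pm=y_\pm$.

Let $\Gamma=\max_Z|\psi'|$, so that $|\psi|\le\Gamma\zeta$ on $Z$. Since $\psi'$ vanishes somewhere in $Z$, (6.2) gives
\[
\Gamma\le\int_Z|\psi''|\le\tfrac12\Gamma+CL^{-3/2}\|\psi\|_{L^2(Z)} .
\]
Continue $\psi$ to a solution of (3.1) on $\R$, with $f=0$. By Proposition 3.3,
\[
F_\pm\asymp\frac{|\psi'(y_\pm)|^2}{p(y_\pm)}\lesssim\frac{\Gamma^2}K\lesssim\frac1{KL^3}\int_Z|\psi|^2 .
\]
Hence $D_\chi(\omega)\gtrsim KL^3$. One of the two frequencies we have found has the required property.
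\end{proof}

\noindent{\bf Remark.} A steep edge acts on slow waves almost as a Dirichlet wall. This is familiar from the square barrier, and from damped waves on the torus; see Nonnenmacher's appendix to [AL], and [Kle]. Here the wall comes from a smooth potential, which may have only one critical point.

\section{Applications: degenerate humps, surfaces of revolution}

We first verify the table of Section 2b. In these examples $U$ has the stated form near the top, so $K_+=K_-$. We write $y=y_+-a$.

\medskip\noindent{\bf Example.} {\it Powers.} Let $a=0$ and $U=|x|^m$. Then $K=m/(2y)=\ell y^{m/2}$. So $y\asymp\ell^{-2/(m+2)}$ and
\[
\ell\tau\asymp\ell y^2+\int_y^1x^{-m/2}dx .
\]
This gives the first three lines.

\medskip\noindent{\bf Example.} {\it Flat tops.} Let $a=0$ and $U=\exp(-|x|^{-s})$. Then $K=\frac s2y^{-s-1}=\ell\exp(-\frac12y^{-s})$. So $y^{-s}\sim2\ln\ell$ and $KL^3\asymp y^{2-s}$. For $x>0$,
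\[
(1/k')'=-k^{-1}(1+2g'/g^2),
\]
and $g'/g^2\to0$ as $x\to0$. Hence $1/k\le-2(1/k')'$ on a fixed interval $(0,\delta')$, and $\tau_0\lesssim K^{-2}+\ell^{-1}\lesssim KL^3$. Therefore
\[
\tau\asymp(\ln\ell)^{1-2/s}.
\]
The supremum of the cutoff resolvent tends to zero if $s<2$, has size one if $s=2$, and is unbounded if $s>2$.

\medskip\noindent{\bf Example.} {\it Plateaus.} If $a>0$, then $L\asymp1$ and $\tau\asymp K\to\infty$, whatever the shape of the edges. The values of $K$ found above give the last two lines of the table.

\medskip
The logarithmic estimate of [Sof] turns out to characterize nondegenerate tops.

\begin{corollary}
Assume OH and $V\in C^2(\R)$. Then $\Lambda(\ell)=O(\ln\ell)$ if and only if $V''(0)<0$.
\end{corollary}

\begin{proof}
Sufficiency follows from Theorem B, which is proved in Section 8. If $V''(0)=0$, then $U=o(x^2)$. When $y_+\ge\ell^{-1/4}$, (4.1) gives $\ell\tau\gtrsim\ell^{1/2}$. Otherwise $\ell\tau\ge\int_{\ell^{-1/4}}^{r_0}U^{-1/2}$. Together these show that $\ell\tau/\ln\ell\to\infty$.
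\end{proof}

\begin{corollary}
Give $\R\times S^1$ the smooth metric
\[
dx^2+V(x)^{-1}d\varphi^2,\qquad V=1-\exp(-x^{-2}-x^{-4}).
\]
It has two asymptotically Euclidean ends, and its only trapped geodesic is the unstable circle $x=0$. For some sequence $\omega_j\to\infty$,
\[
\|\chi(-\Delta-\omega_j^2-i0)^{-1}\chi\|\ge c\,(\ln\omega_j)^{1/2}.
\]
\end{corollary}

\begin{proof}
The geometric statements follow from $V=x^{-2}(1+O(x^{-2}))$ at infinity and $xV'<0$ for $x\ne0$. On functions $e^{i\ell\varphi}V^{1/4}\psi(x)$, the operator $-\Delta$ acts as $H$ with $W=V^{1/4}(V^{-1/4})''$. At infinity $W=O(x^{-2})$, $W'=O(|x|^{-3})$ and $|V'|\asymp|x|^{-3}$. Also $\ln U=-x^{-2}-x^{-4}$ is concave on each side. So OH holds. As in the second example, $y\asymp(\ln\ell)^{-1/4}$ and $K\asymp y^{-5}$, so $\tau\ge KL^3\asymp(\ln\ell)^{1/2}$. Apply Proposition 6.1 and Lemma 2.1.
\end{proof}

\noindent{\bf Remark.} In [Chr] it is also asked whether the loss can be removed from a lower bound for $H-\omega^2$ on functions microlocalized near a flat top. That is a weaker statement than the resolvent bound, and Corollary 7.2 does not contradict it.

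\section{High angular momentum asymptotics}

\begin{proof}[Proof of Theorem B]
Normalize $\|w\|_{BV}=1$, so that $w\le1$. For $0<|x|\le R$ we have $k\asymp\ell|x|$ and $|k'|\asymp\ell$. Hence
\[
|y_\pm|\asymp\ell^{-1/2},\qquad K_\pm\asymp\ell^{1/2},\qquad\sigma\asymp\theta\asymp\ell^{-1},\qquad\tau_0\asymp\ell^{-1}\ln\ell .
\]
In particular, replacing $\ell^{-1/2}$ by $|y_\pm|$ in the definition of $T_\pm$ changes it by $O(1)$.

We use Lemma 2.1. Frequencies with $\omega^2\le c_0\ell^2$ contribute $O(1)$, by Proposition 5.1. Let $\omega^2\ge c_0\ell^2$, $f=0$ and $F_++F_-=1$. Write $\Omega_+=[b_+,\infty)$ and $\Omega_-=(-\infty,b_-]$. Proposition 4.1 and (3.7) give
\[
\frac{2\ell^2}\omega\int w|\psi|^2=\frac{\ell^2}\omega\sum_\pm F_\pm\int_{\Omega_\pm}\frac wp+O(1).\tag{8.1}
\]
By (3.5), the right side is at most
\[
\frac\ell\omega\sum_\pm F_\pm\int_{\Omega_\pm}\frac w{\sqrt U}+C .
\]
If $\e\ge0$, then $\ell/\omega\le V_0^{-1/2}$. If $\e<0$, then $\ell/\omega\le V_0^{-1/2}+C|\e|/\ell^2$, and $|\e|/\ell^2\le U$ on $\Omega_\pm$. Since $|b_\pm|\ge|y_\pm|$, in both cases (8.1) is at most $F_+T_++F_-T_-+C$. This proves the upper bound.

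At $\e=0$ we have $p=k$ and $b_\pm=y_\pm$, so (8.1) equals $F_+T_++F_-T_-+O(1)$. Take the two normalized solutions with $\alpha_-=0$ and with $\alpha_+=0$. Since $\alpha\mapsto\beta$ is unitary, their values of $F_+$ add up to $1$, and so do their values of $F_-$. Averaging over the two gives the lower bound.

If $V$ is $C^3$ near $0$, then $U^{-1/2}=(2/|V''(0)|)^{1/2}|x|^{-1}+O(1)$ on $I$. For $w=\chi$, both $T_+$ and $T_-$ therefore equal $(2V_0|V''(0)|)^{-1/2}\ln\ell+O(1)$.
\end{proof}

\subsection*{The Schwarzschild manifold}
Let $x$ be the tortoise coordinate for mass $M$, so that $dr/dx=1-2M/r$, with $x=0$ at $r=3M$. If $\phi$ solves the wave equation, then $u=r\phi$ solves
\[
u_{tt}-u_{xx}-V\Delta_{S^2}u+Wu=0,\qquad V=\frac1{r^2}\Big(1-\frac{2M}r\Big),\quad W=\frac{2M}rV.\tag{8.2}
\]
The conserved energy is
\[
E(u)=\int_{\R\times S^2}\big(|u_t|^2+|u_x|^2+V|\nabla_{S^2}u|^2+W|u|^2\big).
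\]
On spherical harmonics of degree $n$, (8.2) is (1.1) with $\ell^2=n(n+1)$.

\begin{theorem}
(a) For every $r_0>0$, the best constant in (1.2) on the Schwarzschild manifold is
\[
\Lambda(\ell)=\frac{81\sqrt3}2M^3\ln\ell+O(1),\qquad\ell\to\infty .
\]
The same holds with $W$ replaced by $0$.

(b) Let $w(x)\ge0$ have compact support and bounded variation. There is a constant $C$ such that
\[
\int_\R\int_{\R\times S^2}w\,|\nabla_{S^2}u|^2\,dt\le CE(u)
\]
for all finite energy solutions of (8.2) if and only if
\[
\int\frac{w(x)}{|x|}\,dx<\infty .
\]
\end{theorem}

\begin{proof}
We have $V_0=(27M^2)^{-1}$ and
\[
U=\frac{(r-3M)^2(r+6M)}{27M^2r^3},\qquad V'=-\frac{2(r-3M)}{r^4}\Big(1-\frac{2M}r\Big).
\]
The ratio $W'/V'=M(3r-8M)/(r(r-3M))$ is bounded near $r=2M$ and $r=\infty$. The functions $V$, $V''$ and $W$ decay exponentially as $x\to-\infty$, and at least like $x^{-2}$ as $x\to+\infty$. Since $r-3M=x/3+O(x^2)$, we get $V''(0)=-2(27M^2)^{-2}$. So Theorem B applies, and
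\[
(2V_0|V''(0)|)^{-1/2}=\tfrac12(27M^2)^{3/2}=\tfrac{81\sqrt3}2M^3 .
\]
This proves (a).

For (b), choose $r_0$ with $\operatorname{supp}w\subset I$. By orthogonality of spherical harmonics, the estimate holds if and only if $\Lambda_w(\ell)$ is bounded over $n\ge1$. Since $U\asymp x^2$ on $I$, Theorem B shows that it is bounded for large $n$ exactly when $\int w/|x|<\infty$.

It remains to see that $\Lambda_w(\ell)$ is finite for each fixed $n\ge1$. The potential $Q$ is positive, integrable, and monotone near $\pm\infty$, being a rational function of $r$. So the proof of Proposition 5.1 gives $D_\chi(\omega)\le C_n\omega$ for $\omega$ below some $\omega_n>0$. For $\omega\ge\omega_n$, Gronwall's inequality gives
\[
\omega|\psi|^2+\omega^{-1}|\psi'|^2\le F_+\exp(\|Q\|_{L^1}/\omega_n),
\]
so $D_\chi(\omega)\le C_n/\omega$. Lemma 2.1 completes the proof.
\end{proof}

\noindent{\bf Remark.} The weight $|\ln|x||^{-\gamma}$ near the photon sphere is thus admissible exactly when $\gamma>1$, compared with $\gamma=2$ in [MMTT]. That paper also treats source terms and the region across the horizon, which Theorem 8.1 does not.

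\end{document}
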